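\documentclass[preprint,12pt,authoryear]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\OmK}{O_{m,K}}
\numberwithin{equation}{section}
\begin{document}

\begin{frontmatter}
\title{A single-grid proof of the Monge bounds for lot sizing with piecewise-concave production costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider single-item lot sizing over $T$ periods with piecewise-concave costs, $m$ positive production breakpoints, and $K$ stock boundary levels. Papadopoulos recently proved that, for fixed $m$ and $K$, the problem can be solved in $\OmK(T^{m+2}\alpha(T+2))$ deterministic time and in $\OmK(T^{m+2})$ expected Las Vegas time. We give a shorter proof of the full theorem. A vertex argument places an optimal plan on one grid of cumulative production levels. The ordinary period-by-period recursion is run on this grid, and each period reduces to Monge staircase searches of linear total size. No regeneration intervals, prefix and suffix tables, or merged state orders are needed. We also prove the two staircase bounds that the original argument imports, so that SMAWK is the only matrix-searching result assumed. The same proof allows the stock boundary levels to change from period to period.
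\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}
Capacities, minimum order quantities, and discounts divide a production cost into ranges, each of which may show economies of scale. Storage limits and backlogging do the same to the cost of stock. Lot sizing with piecewise-concave costs covers these situations in one model.

Building on a structural theorem of \citet{swoveland1975}, \citet{koca2014} solved the model without backlogging in $O(T^{2m+3})$ time for $T$ periods and a fixed number $m$ of production breakpoints. For affine pieces, \citet{ou2017} reached $O(T^{m+2}\log T)$ and \citet{pap2024} reached $O(T^{m+2})$. \citet{papmonge} then obtained the exponent $m+2$ for nonlinear pieces, with backlogging and $K$ stock boundary levels. The bounds are $\OmK(T^{m+2}\alpha(T+2))$ deterministic time and $\OmK(T^{m+2})$ expected time, where $\alpha$ is the inverse Ackermann function.

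That proof, the only one we know, splits a plan at stock boundaries and singles out one exceptional production period in each part. It tabulates the schedules before and after that period and batches their combinations into Monge matrices. The row and column orders are maintained by merging, and a backward sweep resolves the dependencies between batches. Finally, the matrices are decomposed and passed to the staircase algorithms of \citet{klawe1990} and \citet{chan2021}.

Our contribution is to show that the exceptional period need not be identified at all. The theorem follows from the plain recursion
\[
 F_t(y)=h_t(y-Q_t)+\min_{z\in G}\{F_{t-1}(z)+p_t(y-z)\},
\]
where $Q_t$ is cumulative demand and $G$ is one set of $\OmK(T^{m+1})$ numbers, sorted once. The proof has two steps. Lemma~\ref{lem:grid} shows that $G$ contains an optimal trajectory. Lemma~\ref{lem:window} turns one period into staircase searches. Together with the two published searches used by \citet{papmonge}, these lemmas give the theorem. So that no difficulty is left inside those citations, we also derive both searches from the SMAWK algorithm of \citet{smawk}.

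The ingredients have clear precedents. Dynamic programming over candidate cumulative production levels goes back to \citet{kirca1990}, and \citet{mehiri2026} develop it into a general criterion for polynomial solvability. The closest precedent for Lemma~\ref{lem:grid} is \citet{papcritical}, who uses the same kind of grid and the same anchoring argument for all-units discounts with linear holding costs. There the pieces are affine, and prefix minima evaluate each period. The use of the Monge inequality on each concave production piece is due to \citet{papmonge}, and splitting a banded domain into staircases is an established technique \citep{aggarwal1990}. What we add is the combination, which removes the interval machinery from the nonlinear theorem, and a compact account of the searches.

Section~\ref{sec:model} states the model and constructs the grid. Section~\ref{sec:algorithm} gives the algorithm and proves the main theorem. Section~\ref{sec:search} proves the staircase bounds and can be skipped by a reader who accepts them. Section~\ref{sec:scope} records an extension and the limits of the result, and Section~\ref{sec:conclusion} concludes.

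\section{Problem definition and properties of optimal solutions}\label{sec:model}
\subsection{Production, stock, and cost pieces}
The model is that of \citet{papmonge}. The data include demands $d_1,\ldots,d_T\geq0$, an initial stock $s_0$, and a terminal set $E$ equal to $\{0\}$, $[0,+\infty)$, or $\mathbb R$. We choose productions $x_t\geq0$ to solve
\begin{equation}\label{eq:model}
 \min\ \sum_{t=1}^T\bigl(p_t(x_t)+h_t(s_t)\bigr)
 \quad\text{subject to}\quad s_t=s_{t-1}+x_t-d_t\ \ (1\leq t\leq T),\quad s_T\in E.
\end{equation}
A negative stock is a backlog. Infinite costs mark forbidden quantities, and a plan is feasible when it meets the constraints at finite cost.

For a finite set $X\subset\mathbb R$, an \emph{$X$-piece} is a singleton contained in $X$ or the closure of a component of $\mathbb R\setminus X$.

\begin{assumption}[Production costs]\label{ass:prod}
Let $\mathcal B=\{0=b_0<b_1<\cdots<b_m\}$, with $m\geq1$. Each period has a given family $\mathcal J_t$ of $\mathcal B$-pieces contained in $[0,+\infty)$. The function $p_t$ is finite, nonnegative, and concave on every member of $\mathcal J_t$, and equals $+\infty$ elsewhere.
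\end{assumption}

\begin{assumption}[Stock costs]\label{ass:stock}
Let $\mathcal H$ be a set of $K$ levels that includes $0$ and $s_0$. Each period has a given family of $\mathcal H$-pieces. The function $h_t$ is finite, nonnegative, and concave on every member of this family, and equals $+\infty$ elsewhere.
\end{assumption}

Thus $|\mathcal J_t|\leq2m+2$. Continuity at the ends of a piece is not required, so setup costs are allowed. We absorb the terminal condition by setting $h_T=+\infty$ outside $E$. Assumption~\ref{ass:stock} survives this change: since $0\in\mathcal H$, an $\mathcal H$-piece meets $E$ in an $\mathcal H$-piece or not at all.

\subsection{Notation and computational model}
Put $Q_t=d_1+\cdots+d_t$, with $Q_0=0$, and $y_t=s_t+Q_t$. Then $y_0=s_0$ and $x_t=y_t-y_{t-1}$, so~\eqref{eq:model} asks for the minimum of
\[
 f(y_1,\ldots,y_T)=\sum_{t=1}^T\bigl(p_t(y_t-y_{t-1})+h_t(y_t-Q_t)\bigr).
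\]

Exact arithmetic operations, comparisons, array accesses, cost queries, and random bits have unit cost. The constants in $\OmK(\cdot)$ may depend on $m$ and $K$. An empty minimum is $+\infty$. We use the Ackermann hierarchy
\[
 A_1(j)=2j,\qquad A_k(0)=1,\qquad A_k(j)=A_{k-1}\bigl(A_k(j-1)\bigr)\quad(k\geq2,\ j\geq1),
\]
and put $\alpha(x)=\min\{k\geq1:A_k(3)\geq x\}$. Other usual definitions differ from this one by a bounded amount. Replacing $x$ by a fixed polynomial in $x$ also raises $\alpha$ by at most a constant.

\subsection{A grid containing an optimum}
Let $W$ be the set of sums of at most $T$ elements of $\mathcal B$, with repetition allowed, and define
\begin{equation}\label{eq:grid}
 G=\{Q_v+\eta\pm\omega:\ 0\leq v\leq T,\ \eta\in\mathcal H,\ \omega\in W\}.
\end{equation}
Then $s_0\in G$, and
\[
 N:=|G|\leq2K(T+1)\binom{T+m}{m}=\OmK(T^{m+1}).
\]

\begin{lemma}[Grid optimum]\label{lem:grid}
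For every feasible plan there is a plan of no greater cost with $y_0,\ldots,y_T\in G$. In particular, a feasible instance has an optimum, and one lies on the grid.
\end{lemma}
\begin{proof}
For each production and each stock of the given plan, choose an available piece containing it. The plans that stay in these pieces form a polyhedron $P\subset\mathbb R^T$, on which $f$ is concave and nonnegative. Since $y_t\geq s_0$ on $P$, the polyhedron contains no line. The given plan is therefore $u+\rho$, where $u$ is a convex combination of vertices and $\rho$ is a recession direction of $P$. A nonnegative concave function on a ray is nondecreasing. Hence $f(u+\rho)\geq f(u)\geq f(y)$ for some vertex $y$.

Join the indices $t-1$ and $t$ whenever $y_t-y_{t-1}\in\mathcal B$. This divides $\{0,\ldots,T\}$ into intervals. We claim that each interval contains an index $v$ with $y_v-Q_v\in\mathcal H$. An interval with no such index does not contain $0$, because $s_0\in\mathcal H$. Shifting all its coordinates by $\pm\varepsilon$ changes only stocks outside $\mathcal H$ and productions outside $\mathcal B$. These values are interior to their pieces, so both shifted plans lie in $P$ for small $\varepsilon>0$. This is impossible at a vertex, and the claim follows.

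For $t$ in the same interval as $v$, we have $|y_t-y_v|\in W$. Thus $y_t\in G$.
\end{proof}

\section{A single-grid algorithm}\label{sec:algorithm}
\subsection{The recursion}
For $y\in G$, let $F_t(y)$ be the least cost of periods $1,\ldots,t$ among plans with $y_0,\ldots,y_t\in G$ and $y_t=y$. Then $F_0$ is zero at $s_0$ and infinite elsewhere. Conditioning on $y_{t-1}$ gives
\begin{equation}\label{eq:dp}
 F_t(y)=h_t(y-Q_t)+\min_{J\in\mathcal J_t}\ \min_{z\in G,\ y-z\in J}\{F_{t-1}(z)+p_t(y-z)\}.
\end{equation}
By Lemma~\ref{lem:grid}, the optimal value is $\min_{y\in G}F_T(y)$, and this is infinite exactly when the instance is infeasible. It remains to evaluate the inner minimum of~\eqref{eq:dp} for all $y$ at once.

\subsection{Concavity and the staircase structure}
A \emph{staircase} is a finite sequence of \emph{sources} and \emph{sinks}, whose order we write as $\prec$. For each source $z$ and later sink $y$ it has a real entry $M(z,y)$, computable in constant time, and
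\begin{equation}\label{eq:monge}
 M(z,y')+M(z',y)\leq M(z,y)+M(z',y')\qquad\text{whenever }z\prec z'\prec y\prec y'.
\end{equation}
To \emph{solve} it is to find, for each sink $y$ that has a source before it, a \emph{best} source, meaning one that minimizes $M(z,y)$ over $z\prec y$. Its size is the number of sources and sinks.

If the sources are taken as columns and the sinks, in reverse order, as rows, this is the row-minimum problem for a Monge matrix whose rows are defined on prefixes of nonincreasing length. The following time bounds are those of \citet{klawe1990} and \citet{chan2021}. Section~\ref{sec:search} proves the whole statement.

\begin{proposition}[Staircase search]\label{prop:search}
A staircase of size $s$ can be solved in $O(s\,\alpha(s))$ deterministic time, and in $O(s)$ expected time by a Las Vegas algorithm. Both methods use $O(s\log(s+2))$ space in the worst case.
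\end{proposition}

\begin{lemma}[One production piece]\label{lem:window}
Suppose $G$ is sorted and $F_{t-1}$ is known. For $J\in\mathcal J_t$, computing the inner minimum of~\eqref{eq:dp} and a minimizer for every $y\in G$ reduces, in $O(N)$ time, to solving staircases of total size at most $4N$.
\end{lemma}
\begin{proof}
Let $J$ have endpoints $a\leq b\leq+\infty$. The sources are the points $z\in G$ with $F_{t-1}(z)$ finite, and the sinks are copies of the points $y\in G$. Put $M(z,y)=F_{t-1}(z)+p_t(y-z)$ when $z$ lies in the \emph{window} $[y-b,y-a]$. Suppose $z<z'$ and $y<y'$, with all four entries defined. Among the four arguments of $p_t$, the extreme ones are $y-z'$ and $y'-z$, and they have the same sum as the other two. Concavity on $J$ therefore gives the inequality in~\eqref{eq:monge}.

Group the sources greedily: take the least remaining source $z$ together with all sources up to $z+(b-a)$, and repeat. A group has diameter at most $b-a$, so a window meets it in a prefix or a suffix, possibly empty. The first elements of different groups are more than $b-a$ apart, so a window meets at most two groups. This includes rays, for which there is only one group, and singletons.

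Fix a group, and consider the sinks whose windows meet it in a nonempty prefix. The prefix grows with $y$. List the sources and these sinks in increasing order, placing each sink just after its prefix. The result is a staircase. The sinks whose windows meet the group in a nonempty proper suffix give a second staircase when both lists are taken in decreasing order, since reversing both orders preserves~\eqref{eq:monge}.

Each source and each sink occurs in at most two staircases. The windows move monotonically, so one scan constructs them all. For each sink we keep the better of its at most two answers.
\end{proof}

\subsection{Correctness and complexity}
The algorithm lists and sorts $G$, evaluates~\eqref{eq:dp} for $t=1,\ldots,T$, and follows the stored minimizers back from a best final state.

\begin{theorem}[Main complexity bounds]\label{thm:main}
Fix $m,K\geq1$. Under Assumptions~\ref{ass:prod} and~\ref{ass:stock}, and for each of the three terminal sets, one can find an optimal plan for~\eqref{eq:model} or establish infeasibility in
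\[
 \OmK\bigl(T^{m+2}\alpha(T+2)\bigr)\ \text{deterministic time}
 \qquad\text{or}\qquad
 \OmK(T^{m+2})\ \text{expected time}.
\]
The randomized algorithm never errs. Both algorithms use $\OmK(T^{m+2})$ space in the worst case.
\end{theorem}
\begin{proof}
Correctness follows from Lemma~\ref{lem:grid} and~\eqref{eq:dp}. Listing and sorting $G$ takes $\OmK(T^{m+1}\log(T+2))$ time. There are at most $(2m+2)T$ pairs $(t,J)$. By Lemma~\ref{lem:window} and Proposition~\ref{prop:search}, each costs $O(N\alpha(4N))$ deterministic time or $O(N)$ expected time. Since $N=\OmK(T^{m+1})$, both time bounds follow. The stored minimizers occupy $O(TN)$ space, and the searches reuse a workspace of size $O(N\log(N+2))=\OmK(T^{m+2})$.
\end{proof}

\section{Searching a staircase}\label{sec:search}
This section proves Proposition~\ref{prop:search}. We claim no novelty for the bounds or for the ideas behind them. The stack is in the style of \citet{galil1989}, and the Ackermann block recursion follows \citet{klawe1990}. The randomized method follows \citet{chan2021} in combining sampling with the symmetry of rows and columns, and its sampling estimate is of the kind used by \citet{kkt1995}.

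We assume one result. SMAWK finds the leftmost minimum in every row of a complete Monge matrix in time linear in the number of rows plus columns, given constant-time access to entries \citep{smawk}. In our terms, if $n$ sources all precede $r$ sinks, it finds the earliest best source for every sink in $O(n+r)$ time.

Inequality~\eqref{eq:monge} can be read as follows:
\begin{equation}\label{eq:mono}
 \text{for }z\prec z',\quad M(z,y)-M(z',y)\ \text{is nonincreasing along the sinks $y$ after $z'$.}
\end{equation}
In particular, within a fixed set of sources, the earliest best source moves weakly backward as the sink moves forward through the sinks that follow the whole set.

Below, $n$ counts sources and $r$ counts sinks. Sources after the last sink are discarded.

\subsection{Reducing the number of sinks}
Cutting a staircase after every $g$th sink divides it into \emph{$g$-blocks}.

\begin{lemma}[Block reduction]\label{lem:blocks}
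Cut a staircase into $g$-blocks. For every sink, a source that is best among those in earlier blocks can be found in $O(n+r)$ time, uniformly in $g$, plus the time to solve one staircase with at most $n$ sources and at most $r/g$ sinks.
\end{lemma}
\begin{proof}
Let block $i$ have sources $Z_i$ and last sink $e_i$, for $1\leq i\leq q=\lceil r/g\rceil$. Solve the staircase
\[
 Z_1,\ e_2,\ Z_2,\ e_3,\ \ldots,\ Z_{q-1},\ e_q,
\]
which has $q-1\leq r/g$ sinks. Let $w_i$ be the source found for $e_i$. If there is none, block $i$ has no earlier sources and is skipped.

Start with an empty stack. In round $i=2,\ldots,q$, push $Z_{i-1}$ in order and pop all sources later than $w_i$. Run SMAWK on $w_i$ and the sources just popped, against the sinks of block $i$. No source is popped twice, so the rounds take $O(n+r)$ time.

To verify the answers, take a sink $y$ in block $i$, and let $z$ be its earliest best source among the earlier blocks. Suppose $z$ was popped in a round $h<i$. Then $w_h\prec z$ and $M(w_h,e_h)\leq M(z,e_h)$. By~\eqref{eq:mono}, $M(w_h,y)\leq M(z,y)$, contrary to the choice of $z$. Hence $z$ is either popped in round $i$ or satisfies $z\preceq w_i$. In the second case, $M(w_i,e_i)\leq M(z,e_i)$ and $y\preceq e_i$ give $M(w_i,y)\leq M(z,y)$ by~\eqref{eq:mono}. In both cases SMAWK examines a best source.
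\end{proof}

At most $gn$ source--sink pairs lie within a common block, and they can be inspected directly. Solving a staircase thus reduces, in $O(gn+r)$ time, to solving one with at most $n$ sources and at most $r/g$ sinks. We call this \emph{thinning by $g$}.

\subsection{The randomized bound}
\begin{lemma}\label{lem:random}
A Las Vegas algorithm solves a staircase in $O(n+r)$ expected time and $O((n+r)\log(n+r+2))$ worst-case space.
\end{lemma}
\begin{proof}
Thin by $8$ and delete the sinks that have no earlier source. Call the result $S$, and let $r'\leq r/8$ be its number of sinks. If $r'=0$, there is nothing to solve. Otherwise solve $S$ in three steps.
\begin{enumerate}
\item Sample the first source, and every other source independently with probability $1/2$. Recursively solve $S$ with only the sampled sources. Let $u(y)$ be the minimum obtained at sink $y$. It is finite because the first source was sampled.
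\item Find the set $U$ of sources $z$ such that $M(z,y)<u(y)$ for some later sink $y$. To do so, reverse $S$, interchange sources and sinks, and use the entries $M(z,y)-u(y)$. Inequality~\eqref{eq:monge} is preserved, so this is a staircase with $r'$ sources and at most $n$ sinks. Its minima determine $U$. Solve it by thinning by $8$ and making one recursive call.
\item Recursively solve $S$ with only the sources in $U$. For each sink, return the better of the answers from steps 1 and 3.
\end{enumerate}
A source outside $U$ improves on no value $u(y)$, so the output is always correct. Every entry used in the recursion is an original entry plus a stored offset for each of its two elements, so entry access remains constant time.

Fix a sink $y$, and list the sources before it by increasing $M(z,y)$. Those with $M(z,y)<u(y)$ all come before the first sampled source in this list. There are at least $i$ of them with probability at most $2^{-i}$, so their expected number is at most $1$. Hence $\mathbb E|U|\leq r'$. The expected total size of the three recursive calls is at most
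\[
 \Bigl(\frac n2+1+r'\Bigr)+\Bigl(r'+\frac n8\Bigr)+(r'+r')
 \leq\frac{5n}{8}+5r'\leq\frac58(n+r).
\]
Each call has size less than $n+r$, and the remaining work is at most $c(n+r)$ for a constant $c$. Induction on $n+r$ bounds the expected time by $\frac83c(n+r)$.

The product $nr$ falls by a factor of at least $8$ in every call. The recursion therefore has depth $O(\log(n+r+2))$, and each active call stores $O(n+r)$ words.
\end{proof}

\subsection{The deterministic bound}
\begin{lemma}\label{lem:ackermann}
There is a constant $c$ such that, for all $k,j\geq1$, a staircase with $r\leq A_k(j)$ sinks can be solved in time $ck(n+kjr)$, given a table of the Ackermann values.
\end{lemma}
\begin{proof}
A \emph{run} is a maximal set of consecutive sources, so there are at most $r$ runs. We use induction on $k$. For $k=1$, apply SMAWK to each run against all later sinks. Since $r\leq2j$, this takes $O(n+r^2)=O(n+jr)$ time.

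Let $k\geq2$. The whole staircase is the single block of level $j$. For $\ell=j,\ldots,1$, cut each block of level $\ell$ into $A_k(\ell-1)$-blocks, which form level $\ell-1$. A block of level $\ell$ has at most $A_k(\ell)$ sinks, and a block of level $0$ has exactly one.

For a run $Z$, let $e_0\preceq\cdots\preceq e_j$ be the last sinks of the blocks containing it. One SMAWK call finds the earliest best source $z_\ell\in Z$ for each $e_\ell$. All these calls together take $O(n+jr)$ time. By~\eqref{eq:mono}, $z_j\preceq\cdots\preceq z_0$, and every sink $y$ with $e_{\ell-1}\prec y\preceq e_\ell$ has its earliest best source from $Z$ in the segment
\[
 Z^{\ell}=\{z\in Z:z_\ell\preceq z\preceq z_{\ell-1}\}.
\]
Consecutive segments share only an endpoint, so $\sum_{\ell=1}^j|Z^\ell|\leq|Z|+j$.

For each block $X$ of level $\ell\geq1$, replace every run $Z$ in $X$ by $Z^\ell$, and apply Lemma~\ref{lem:blocks} to $X$ with $g=A_k(\ell-1)$. This accounts for every run $Z$ and later sink $y$. Indeed, either $y=e_0$, where $z_0$ is already known, or $e_{\ell-1}\prec y\preceq e_\ell$ for some $\ell$. In the latter case $y$ shares a block of level $\ell$ with $Z$ and lies in a later block of level $\ell-1$. Each sink keeps the best source found for it.

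Suppose $X$ has $n_X$ sources after the replacement, and $r_X$ sinks. The staircase required by Lemma~\ref{lem:blocks} has at most $r_X/g$ sinks, and $r_X\leq A_k(\ell)=A_{k-1}(g)$. The induction hypothesis with parameters $(k-1,g)$ solves it in time at most $c(k-1)\bigl(n_X+(k-1)r_X\bigr)$. Over all blocks of levels $1,\ldots,j$, we have $\sum n_X\leq n+jr$ and $\sum r_X=jr$. The total time is therefore at most
\[
 c(k-1)(n+kjr)+O(n+jr)\leq ck(n+kjr),
\]
provided $c$ exceeds the absolute constant in the last term.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:search}]
Lemma~\ref{lem:random} gives the randomized statement. For the deterministic one, put $k=\alpha(r)$ and thin by $k$. At most $r/k\leq A_k(3)$ sinks remain, so Lemma~\ref{lem:ackermann} with $j=3$ finishes in time $ck(n+3r)$.

A recursive call with parameter $g$ is needed only for a block with more than $g$ sinks. It therefore suffices to know $\min\{A_i(\ell),r+3\}$ for $i\leq k$ and $\ell\leq r+3$. The defining recurrence tabulates these values, and finds $k$, in $O(k(r+1))$ time. The total time is $O((n+r)\alpha(r))$, which also bounds the space.
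\end{proof}

\section{An extension and the scope of the result}\label{sec:scope}
\subsection{Period-dependent stock levels}
Theorem~\ref{thm:main} covers backlogging, stock limits, capacities, and minimum order quantities through the choice of available pieces. Its proof does not need the stock levels to be common to all periods. For affine discount tiers, the corresponding observation about inventory bounds was made by \citet{papcritical}.

\begin{corollary}\label{cor:varying}
Theorem~\ref{thm:main} remains true if each $h_t$ is concave on available $\mathcal H_t$-pieces, and otherwise as in Assumption~\ref{ass:stock}, where $|\mathcal H_t|\leq K$ for every $t$ and $0\in\mathcal H_T$.
\end{corollary}
\begin{proof}
Put $\mathcal H_0=\{s_0\}$ and let $\eta$ range over $\mathcal H_v$ in~\eqref{eq:grid}. The bound on $N$ is unchanged. The proof of Lemma~\ref{lem:grid} now finds, in each interval, an index $v$ with $y_v-Q_v\in\mathcal H_v$. Section~\ref{sec:algorithm} makes no other use of the stock levels.
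\end{proof}

\subsection{Limits of the result}
As in the original theorem, the production breakpoints must come from one fixed set, and concavity is required on closed pieces. The bounds count exact operations and cost queries, not bits. The grid may contain states that the tables of \citet{papmonge} would never generate. We have not compared the two algorithms experimentally.

\section{Conclusions}\label{sec:conclusion}
The bounds of \citet{papmonge} follow from one vertex argument, the period-by-period recursion, and a grouping of the grid by window length. The staircase searches in turn follow from SMAWK through a single block reduction. The factor $\alpha$ enters only in Lemma~\ref{lem:ackermann} and its application. Whether a deterministic $\OmK(T^{m+2})$ algorithm exists for nonlinear pieces is not settled here.

\end{document}
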